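\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Acal{{\mathcal A}}
\def\Ical{{\mathcal I}}
\def\Jcal{{\mathcal J}}
\def\Mcal{{\mathcal M}}
\def\Ncal{{\mathcal N}}
\def\Ycal{{\mathcal Y}}
\def\eps{\epsilon}
\def\one{{\mathbf 1}}
\newcommand\ord{\operatorname{ord}}
\newcommand\im{\operatorname{im}}
\newcommand\proj{\operatorname{Proj}}
\newcommand\sym{\operatorname{Sym}}
\newcommand\Res{\operatorname{Res}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Sp{\operatorname{Sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The theta constants of cubic threefolds}
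\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the intermediate Jacobian of a cubic threefold satisfies an analogue of Schottky's relation, with sixth roots in place of square roots. Its theta constants also satisfy binomial equations, whose solution set has the locus of intermediate Jacobians as an irreducible component. The first relation attaches smooth cubic surfaces to every smooth cubic threefold. With the second we identify the algebra of $\SL(5,\CC)$-invariants of a cubic form with an even point of order two with the algebra of Siegel modular forms of degree four that have weight $9k$ and vanish to order at least $k$ at infinity.
\end{abstract}

\maketitle

\section*{Introduction}
Looijenga and Swierstra \cite{ls} identify the invariants of a cubic form in five variables with meromorphic automorphic forms on the complex $10$-ball. Like Allcock, Carlson and Toledo \cite{act}, they use the periods of an auxiliary fourfold, and they suggest as a reason for this detour that the intermediate Jacobians of the threefolds themselves are difficult to recognize. Casalaina-Martin and Friedman \cite{cmf} characterize these by a triple point of the theta divisor. Here we ask the two questions that the classical theory asks for curves: which relations do the theta constants satisfy, and which Siegel modular forms correspond to the projective invariants?

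Schottky's relation for Jacobians of genus four is $\sqrt{r_1}\pm\sqrt{r_2}\pm\sqrt{r_3}=0$, where each $r_i$ is a product of $8$ theta constants. We find in Theorem \ref{thm:sixth} that cubic threefolds satisfy
\[
\zeta_1\sqrt[6]{r_1}+\zeta_2\sqrt[6]{r_2}+\zeta_3\sqrt[6]{r_3}=0,
\]
where each $r_i$ is a product of $16$ theta constants and the $\zeta_i$ are roots of unity. The quotients of the three terms turn out to be Cayley's cross ratios of certain smooth cubic surfaces. This gives a dominant morphism from marked cubic threefolds to marked cubic surfaces (Corollary \ref{cor:resolvent}), in the direction opposite to the cyclic cover construction. There are multiplicative relations as well. The $528$ even theta constants of a cubic threefold lie in a coset of a subtorus of $\PP^{527}$ of dimension only $187$, and this condition cuts out the intermediate Jacobians up to extra components (Theorem \ref{thm:binomial}). We do not know whether extra components occur.

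The second question is answered by Theorem \ref{thm:main}. After adjoining an even point of order two, which is an extension of degree $528$, the algebra of invariants of cubic threefolds becomes the algebra of modular forms for the full group $\Sp(8,\ZZ)$ of slope at most $9$. The discriminant of the cubic is expressed by Schottky's modular form, in the manner of Klein's formula for plane quartics. So cubic threefolds play for degree four the role that binary sextics and ternary quartics play for degrees two and three in Igusa's work \cite{igusa:inv}. Together with \cite{ls} this yields a finite morphism from a projective model of $\Acal_4$ onto a compactification of an arrangement complement in a ball quotient.

The closest earlier work is that of Donagi and Izadi. Donagi proved that cubic threefolds satisfy the Schottky-Jung proportionality \cite{donagi:nonjac}, and we use this in Section \ref{sect:main}. By means of Prym varieties he also showed that $\Acal_4$ is birational to the space of cubic threefolds with an even point of order two, and that Jacobians, vanishing thetanulls and the boundary all lead to nodal cubics \cite{donagi:fibers}. Izadi \cite{izadi} described where that correspondence fails to be an isomorphism. We rederive what we need of this picture from theta constants and claim no priority for it. To our knowledge the relations, the cubic surfaces, the discriminant formula and the isomorphism of algebras are new. They all come from one computation, that of the divisor of a theta constant on the space of cubic forms.

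\section{Theta constants as functions of the cubic form}\label{sect:theta}

\subsection*{The triple point}
Fix a complex vector space $U$ with coordinates $x_0,\dots,x_4$ and put $S:=\sym^3U^*$. The discriminant $\Delta\in\CC[S]$ is irreducible of degree $80$; let $S^\circ$ be the complement of its zero set. For $F\in S^\circ$ with zero set $X$, the classes $\omega_i:=\Res(x_i\Omega/F^2)$ form a basis of $H^{2,1}(X)$, where $\Omega$ is the usual twisted volume form of $\PP^4$. They identify $U$ with the tangent space of the intermediate Jacobian $JX$ \cite{cg}. A symplectic basis $(a_i,b_i)$ of $H_3(X,\ZZ)$ gives a period matrix $\tau\in\HH_5$ and the matrix $A$ of $a$-periods of the $\omega_i$.

We regard a theta characteristic $[\eps;\eps']$ as the quadratic refinement of the intersection form on $H_3(X,\FF_2)$ with value $\eps_i$ on $a_i$ and $\eps_i'$ on $b_i$. Our reference for theta functions is \cite{igusa:book}. According to Beauville \cite{beauville:sing}, the theta divisor of $JX$ has exactly one singular point; it is a triple point with projectivized tangent cone $X$. So exactly one characteristic $q$ has a theta function that is singular at the origin, and $q$ is odd. It follows that \emph{no even theta constant of $JX$ vanishes}.

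The form $q$ is monodromy invariant, and the monodromy group modulo $2$ is its full orthogonal group \cite{beauville:mon}. Fix a nondegenerate quadratic space $(E,q)$ over $\FF_2$ of dimension $10$ and Arf invariant $1$, with orthogonal group $G$. A \emph{marking} of $X$ is an isometry $E\cong H_3(X,\FF_2)$. The marked cubic forms make up a connected $G$-cover $\tilde S^\circ\to S^\circ$. Let $\tilde S$ be the normalization of $S$ in it.

For $e\in E$ we write $\theta_e(\tau,z)$ for the theta function with characteristic $x\mapsto q(x)+e\cdot x$. So $\theta_0$ is the one with the triple point, and $\theta_e$ is even precisely when $q(e)=1$. We call such an $e$ a \emph{root}; these are the even points of order two of \cite{donagi:fibers}. The set $R$ of roots has $528$ elements. We write $\delta\perp\alpha$ if $\delta\cdot\alpha=0$, which includes the case $\delta=\alpha$, and $\delta\sim\alpha$ if $\delta\cdot\alpha=1$. Given $\alpha\in R$, there are $256$ roots of the first kind and $272$ of the second. For $\delta\in R$ put
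\[
\theta_\delta:=\det(A)^{-1/2}\,\theta_\delta(\tau,0).
\]
By the transformation formula, $\theta_\delta^8$ is independent of the symplectic basis. It is a nowhere zero $\SL(U)$-invariant holomorphic function on $\tilde S^\circ$, and $G$ permutes these functions. As $\det A$ is homogeneous of degree $-10$ in $F$, the degree of $\theta_\delta^8$ is $40$.

We shall use Riemann's quartic relation
\begin{equation}\label{eq:riemann}
2^g\,\theta[\eps;\eps']^4=\sum_{\sigma,\sigma'}(-1)^{\eps\cdot\sigma'+\eps'\cdot\sigma}\,\theta[\sigma;\sigma']^4 .
\end{equation}
Let $\eta$ be a root, take $a_1\equiv\eta$, and subtract two instances of \eqref{eq:riemann} that differ in $\eps'_1$. This gives, with suitable signs,
\begin{equation}\label{eq:difference}
\theta_\delta^4\pm\theta_{\delta+\eta}^4=\tfrac1{16}\sum_{\gamma\in R,\ \gamma\perp\eta}\pm\theta_\gamma^4\qquad(\delta\sim\eta).
\end{equation}

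\subsection*{Nodal cubics}
A general point of the discriminant is a form $x_0Q+K$, with $Q$ and $K$ in $\CC[x_1,\dots,x_4]$. The curve $C$ given by $Q=K=0$ is a general canonical curve of genus four, and it determines the cubic up to projective equivalence. Let $\alpha$ be the vanishing cycle modulo $2$. It is a root, and the local monodromy is the reflection $s_\alpha$. Choose the symplectic basis with $a_1$ the vanishing cycle and write
\[
\tau=\begin{pmatrix}\tau_{11}&{}^tb\\ b&\tau'\end{pmatrix},\qquad s:=e^{2\pi i\tau_{11}}.
\]
Then $b$, $\tau'$ and $A$ extend holomorphically across the discriminant, $s$ is a local equation for it, and the limit of $\tau'$ is a period matrix of $C$ (see \cite{cg}). The limit of $A$ is invertible. Indeed, $\omega_0$ has a nonzero period on $a_1$, while $\omega_1,\dots,\omega_4$ have period zero on $a_1$ and become a basis of the abelian differentials on $C$.

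Let $\phi_e$ be the theta function of $\tau'$ whose characteristic is obtained from that of $\theta_e$ by deleting $\eps_1$ and $\eps_1'$. We have $\eps_1=1$ precisely when $e\perp\alpha$. Write $z=(z_1,z')$. The theta series gives
\begin{align}
\theta_e(\tau,z)&=\phi_e(z')+O(s^{1/2})&&(e\sim\alpha),\label{eq:exp0}\\
\theta_e(\tau,z)&=i^{\eps_1'}s^{1/8}\Bigl(e^{\pi iz_1}\phi_e(\tfrac b2+z')\pm e^{-\pi iz_1}\phi_e(\tfrac b2-z')+O(s)\Bigr)&&(e\perp\alpha),\label{eq:exp1}
\end{align}
where the sign is the parity of $\theta_e$. Note that $\phi_0=\phi_\alpha$. Since the gradient of $\theta_0$ vanishes at the origin, we find, as in \cite{gsm}, that
\begin{equation}\label{eq:double}
\phi_\alpha(b/2)=O(s),\qquad \nabla\phi_\alpha(b/2)=O(s).
\end{equation}

Let $D_\alpha\subset\tilde S$ be the reduced divisor over the discriminant along which the vanishing cycle is $\alpha$. It is fixed pointwise by $s_\alpha$, and the divisor of $\Delta$ on $\tilde S$ is $2\sum_\alpha D_\alpha$.

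\begin{proposition}\label{prop:divisor}
The function $\theta_\delta^8$ is regular on $\tilde S$ and has divisor
\[
16D_\delta+2\sum_{\alpha\perp\delta}D_\alpha .
\]
\end{proposition}
\begin{proof}
Near a general point of $D_\alpha$ the function $\theta_\delta^8$ is bounded. By \eqref{eq:exp1} it is $O(s)$ if $\delta\perp\alpha$, and by \eqref{eq:double} it is $O(s^9)$ if $\delta=\alpha$. As $\tilde S$ is normal, the function extends holomorphically, and being homogeneous it is algebraic. The product $\prod_\delta\theta_\delta^8$ is then a nonzero polynomial on $S$ divisible by $\Delta^{255+9}$. Its degree is $528\cdot40=264\cdot80$. Hence all these estimates are sharp.
\end{proof}

\section{Roots}\label{sect:roots}

\subsection*{The matrix of vanishing orders}
The functions $u_\delta:=\theta_\delta^{16}/\Delta$ are units of degree zero on $\tilde S^\circ$. Let $H$ be the symmetric matrix $((-1)^{\alpha\cdot\delta})_{\alpha,\delta\in R}$ and put $P:=H+16$. For $c\in\ZZ^R$, Proposition \ref{prop:divisor} says that the monomial $u^c:=\prod u_\delta^{c_\delta}$ has divisor
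\begin{equation}\label{eq:div}
2\sum_\alpha(Pc)_\alpha D_\alpha .
\end{equation}
We write $\one_B$ for the characteristic function of $B\subset R$, and $\one:=\one_R$. The column $P_\eta$ of $P$ has entry $17$ at $\eta$, entry $1$ at the other roots $\perp\eta$, and entry $-1$ at the roots $\sim\eta$.

\begin{lemma}\label{lemma:P}
We have $P\one=0$ and $P^2=48P$, and $P$ has rank $187$. If $L\subset\ker P$ is the orthogonal complement of $\one$, then
\[
\QQ^R=\QQ\one\oplus\im P\oplus L
\]
is an orthogonal decomposition into irreducible $G$-modules. For any root $\eta$, an element of $\im P$ that vanishes at all roots $\delta\sim\eta$ is zero.
\end{lemma}
\begin{proof}
The Gauss sum $\sum_{e\in E}(-1)^{q(e)+e\cdot x}$ equals $-32(-1)^{q(x)}$. So $\sum_{\alpha\in R}(-1)^{\alpha\cdot x}$ equals $16(-1)^{q(x)}$ if $x\ne0$ and $512+16$ if $x=0$. Taking for $x$ a root gives $H\one=-16\cdot\one$. Taking for $x$ a sum of two roots gives $H^2=512+16H$, that is, $P^2=48P$. The trace of $P$ is $17\cdot528=48\cdot187$. By Witt's theorem $G$ has three orbits in $R\times R$, so the three summands are irreducible.

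Let $v\in\im P$, so that $Hv=32v$. Extend $v$ by zero to $E$ and put $\hat v(x):=\sum_\delta(-1)^{\delta\cdot x}v_\delta$. Then $\hat v=32v$ on $R$, and $\|\hat v\|=32\|v\|$ by Parseval's identity. Hence $\hat v$ vanishes off $R$. If $v$ is supported in $\eta^\perp$, then $\hat v$ is invariant under translation by $\eta$. But if $\delta\perp\eta$ is a root, then $\delta+\eta$ is not. So $v=0$.
\end{proof}

\begin{corollary}\label{cor:units}
The monomial $u^c$ is constant if and only if $Pc=0$. If $\gamma\perp\eta$ are roots, then some positive power of $u_\gamma$ is a constant times a Laurent monomial in the functions
\[
w_\delta:=u_\delta u_{\delta+\eta}\qquad(\delta\sim\eta).
\]
\end{corollary}
\begin{proof}
The first assertion follows from \eqref{eq:div}, because a regular function of degree zero on $\tilde S$ is constant. The last part of Lemma \ref{lemma:P} says that the columns $P_\delta$ with $\delta\sim\eta$ span $\im P$. So a power of $u_\gamma$ is a constant times a monomial in the $u_\delta$ with $\delta\sim\eta$. Now multiply this identity by its transform under $s_\eta$.
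\end{proof}

\subsection*{Arcs}
By an \emph{arc} we mean a germ of an algebraic curve $t\mapsto F(t)\in\tilde S$ such that $F(t)\in\tilde S^\circ$ for $t\neq0$ and $F(0)$ is $\SL(U)$-semistable. After a base change, every germ of a curve in the GIT quotient that meets the smooth locus is represented by an arc. By Corollary \ref{cor:units}, the vector
\[
v:=(\ord_tu_\delta)_{\delta\in R}
\]
is orthogonal to $\ker P$ and hence lies in $\im P$. We call it the \emph{type} of the arc. The next proposition lets us control all degenerations without going through the list of semistable cubics. Its proof is given in Section \ref{sect:degen}.

\begin{proposition}\label{prop:arcs}
If an arc has type $0$, then $F(0)$ is nonsingular. If it has type $mP_\eta$ with $m>0$, then $\theta_\delta(F(0))\neq0$ for all $\delta\sim\eta$.
\end{proposition}

\section{Schottky relations for cubic threefolds}\label{sect:schottky}

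\subsection*{Binomial relations}
A subspace $N\subset E$ is \emph{singular} if $q|N=0$. A plane $W\subset E$ is \emph{anisotropic} if $W^*:=W-\{0\}$ consists of roots. Let $\Acal_5(2)$ be the moduli space of principally polarized abelian fivefolds with a symplectic isomorphism of their $2$-torsion with $E$. The notation $\theta_\delta$ makes sense there, up to a common factor and eighth roots of unity.

\begin{theorem}\label{thm:binomial}
Let $W,W'\subset E$ be anisotropic planes and $N\subset E$ a singular plane, mutually orthogonal. Then every marked smooth cubic threefold satisfies
\begin{equation}\label{eq:binomial}
\prod_{\delta\in W^*+N}\theta_\delta^{16}=\prod_{\delta\in W'^*+N}\theta_\delta^{16}.
\end{equation}
Let $Y\subset\Acal_5(2)$ be the locus where no even theta constant vanishes and all the equations \eqref{eq:binomial} hold. Then the intermediate Jacobians of marked smooth cubic threefolds form an irreducible component of $Y$.
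\end{theorem}
\begin{proof}
Put $c:=\one_{W^*+N}-\one_{W'^*+N}$. Then $(Hc)_\alpha$ is zero unless $\alpha$ is orthogonal to $N$ and to exactly one of $W,W'$. In that case it is $16$ if $\alpha\perp W$ and $-16$ if $\alpha\perp W'$. Now $N^\perp/N$ is the orthogonal sum of $W$, $W'$ and a third anisotropic plane, and a root in it has one or three nonzero components. It follows that $Hc=-16c$, so that $c\in L$. Hence $\prod\theta_\delta^{8c_\delta}$ is constant. An element of $G$ that preserves $N$ and exchanges $W$ and $W'$ inverts this constant, which is therefore $\pm1$. This proves \eqref{eq:binomial}.

The locus of intermediate Jacobians is irreducible of dimension $10$. It is closed in $Y$: along an arc whose periods converge in $Y$, all $u_\delta$ have the same order, this order is zero because $\im P\perp\one$, and Proposition \ref{prop:arcs} applies. It remains to find a point of this locus at which $Y$ has dimension at most $10$.

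Since $L$ is irreducible, it is spanned by the vectors $c$ above. So for every integral $c\in L$ the monomial $\theta^c$ is locally constant on $Y$. We work near the limit point $p$ of a general nodal degeneration with vanishing cycle $\alpha$, and now regard $(s^{1/2},b,\tau')$ as $15$ independent coordinates. By Proposition \ref{prop:divisor}, the functions $\theta_\delta$ for $\delta\sim\alpha$, and $s^{-1/8}\theta_\delta$ for $\delta\perp\alpha$, $\delta\ne\alpha$, are units at $p$. For integral $c\in L$ it follows that $\theta^c$ is a unit times $(s^{-9/8}\theta_\alpha)^{c_\alpha}$. Therefore, near the intermediate Jacobians of our degeneration, $Y$ is contained in an analytic germ $Y'$ at $p$ given by equations
\[
s^{-1/8}\theta_\alpha=s\cdot(\text{unit}),\qquad \theta^c=\text{constant}\quad(c\in L\cap\ZZ^R,\ c_\alpha=0).
\]
It is enough to show that the tangent space of $Y'\cap\{s=0\}$ at $p$ has dimension at most $9$.

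Let $(db,d\tau')$ be a tangent vector. The first equation gives $d(\phi_\alpha(b/2))=0$. By \eqref{eq:double}, $b/2$ is a singular point of a theta divisor of the Jacobian of $C$, hence a double point. So by the heat equation this is a nontrivial linear condition on $d\tau'$ alone. We finish by showing that $d\tau'=0$ implies $db=0$.

For $\delta\neq\alpha$ let $v_\delta$ be the logarithmic derivative of the above unit in the direction $(db,0)$. We can choose $v_\alpha$ so that $v$ is orthogonal to $L$. Then $v=k\one+v'$ with $k\in\CC$ and $v'\in\CC\otimes\im P$. By \eqref{eq:exp0} we have $v_\delta=0$ for $\delta\sim\alpha$, and so Lemma \ref{lemma:P} gives $v'=kP_\alpha$. Thus $v_\delta=2k$ for all $\delta\perp\alpha$, $\delta\ne\alpha$. Together with \eqref{eq:double} this says that the map $z'\mapsto[\phi_\delta(z')]_{\delta\perp\alpha}\in\PP^{255}$ has derivative zero at $b/2$ in the direction $db$. Its coordinates are all $256$ theta functions with characteristics of $\tau'$, so it is an immersion by Lefschetz's theorem. Hence $db=0$.
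\end{proof}

\subsection*{The sixth root relation}
A maximal singular subspace $N\subset E$ has dimension $4$, and $N^\perp/N$ is an anisotropic plane. So $N^\perp-N$ consists of three cosets $C_1,C_2,C_3$ of $16$ roots each. Put
\[
r_i:=\prod_{\delta\in C_i}\theta_\delta,\qquad D_i:=\sum_{\alpha\in C_i}D_\alpha .
\]

\begin{theorem}\label{thm:sixth}
There is a unique regular function $\xi$ on $\tilde S^\circ$ with
\[
\xi^{96}=(r_1/r_3)^{16},\qquad(1-\xi)^{96}=(r_2/r_3)^{16}.
\]
The divisors of $\xi$ and $1-\xi$ on $\tilde S$ are $D_1-D_3$ and $D_2-D_3$. In particular, every smooth cubic threefold satisfies
\[
\zeta_1\sqrt[6]{r_1}+\zeta_2\sqrt[6]{r_2}+\zeta_3\sqrt[6]{r_3}=0
\]
for suitable $96$th roots of unity $\zeta_i$.
\end{theorem}
\begin{proof}
Put $f:=(r_1/r_3)^{16}$ and $g:=(r_2/r_3)^{16}$. The vector $H\one_{C_i}$ equals $16$ on $C_i$, equals $-16$ on the other two cosets, and is zero elsewhere. So by \eqref{eq:div} the divisors of $f$ and $g$ are $96(D_1-D_3)$ and $96(D_2-D_3)$. If $\alpha\in C_1$, then $s_\alpha$ exchanges $C_2$ and $C_3$ and fixes $D_\alpha$ pointwise. Hence $(r_2/r_3)^8=\pm1$ on $D_\alpha$, so that $g=1$ on $D_1$. Likewise $f=1$ on $D_2$ and $f/g=1$ on $D_3$. It follows that the logarithmic form
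\[
\Xi:=d\log f\wedge d\log g
\]
has no residues and is regular in codimension one on $\tilde S$.

We claim that $\Xi=0$. A general plane in $\PP(S)$ meets the discriminant in a curve whose only singularities are nodes and cusps, which correspond to cubics with singularities $2A_1$ and $A_2$. The local monodromy modulo $2$ factors through the corresponding Weyl group. So the projective surface that lies over this plane in the projectivization of $\tilde S$ is locally a finite quotient of a smooth surface. On such a smooth chart $\Xi$ is holomorphic, and so $\Xi$ is square integrable on the surface. But $d\log x\wedge d\log y$ is not square integrable on $(\CC^\times)^2$. Hence $(f,g)$ is not dominant on the surface and $\Xi$ restricts to zero on it. As the plane is general, the claim follows.

So the closure of the image of $(f,g)$ is an irreducible curve. To identify it, choose $\alpha_i\in C_i$ with sum zero. By Witt's theorem there is a point $p\in\tilde S$, over a cubic with a single $A_2$-singularity, whose vanishing cycles are $\alpha_1,\alpha_2,\alpha_3$. Near $p$ the map $\tilde S\to S$ is the Weyl cover of a versal deformation. So $\tilde S$ is smooth at $p$, and the $D_{\alpha_i}$ have local equations $\ell_i$ with $\ell_1+\ell_2+\ell_3=0$ and $d\ell_1\wedge d\ell_2\ne0$. Put $x:=-\ell_1/\ell_3$. Then $f/x^{96}$ and $g/(1-x)^{96}$ are units at $p$. They have value $1$ there, since $f=1$ on $D_{\alpha_2}$ and $g=1$ on $D_{\alpha_1}$. Approaching $p$ from all directions, we see that our curve is parametrized by $x\mapsto(x^{96},(1-x)^{96})$.

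This parametrization is birational: if $1-\zeta x=\zeta'(1-x)$ for infinitely many $x$, then $\zeta=\zeta'=1$. Hence there is a unique rational function $\xi$ with $f=\xi^{96}$ and $g=(1-\xi)^{96}$. The remaining assertions follow.
\end{proof}

\subsection*{Resolvent cubic surfaces}
Let $\Ycal$ be the moduli space of marked smooth cubic surfaces, that is, of six ordered points of $\PP^2$ in general position. Each of the $27$ conic pencils on a cubic surface has five singular members, and any four of them have a cross ratio, which is a unit on $\Ycal$. We recall how these are described by the root system $E_6$ (see \cite{naruki,hkt}). The points $(1:t_i:t_i^3)$ are in general position if and only if none of the $36$ linear forms $t_i-t_j$, $t_i+t_j+t_k$, $t_1+\dots+t_6$ vanishes. These are the positive roots of $E_6$ on $\mathfrak h:=\CC^6$, and we get a dominant map from the complement of the mirrors to $\Ycal$. A subsystem of type $D_4$ consists, up to sign, of three quadruples of orthogonal roots. If $\lambda$ is a cross ratio, then $\lambda$ and $1-\lambda$ pull back to $\pm\Pi_1/\Pi_3$ and $\pm\Pi_2/\Pi_3$, where the $\Pi_i$ are the products over the quadruples of such a subsystem.

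If $N\subset E$ is a singular plane, then $N^\perp/N$ is isometric to the lattice $E_6$ modulo $2$; fix an isometry. The three quadruples of a $D_4$ then have as preimages in $N^\perp$ the three cosets $C_1,C_2,C_3$ of a maximal singular subspace containing $N$. So every cross ratio has a counterpart $\xi$ in Theorem \ref{thm:sixth}.

\begin{corollary}\label{cor:resolvent}
Every singular plane $N\subset E$ defines a dominant morphism from the moduli space of marked smooth cubic threefolds to $\Ycal$, under which each cross ratio pulls back to the corresponding function $\xi$.
\end{corollary}
\begin{proof}
Adding a cube in a new variable to a cubic surface with a single $A_3$-singularity gives a threefold with a single $E_6$-singularity. Cubic forms deform it versally, since the fourth power of the maximal ideal of its Milnor algebra is zero. Its vanishing cycles span a nondegenerate subspace of $E$, and we choose the marking so that this subspace is a complement of $N$ in $N^\perp$. Near the resulting point $p$ we have $\tilde S\cong\mathfrak h\times\CC^{29}$, with the divisors $D_\alpha$ through $p$ given by the mirrors.

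Normalize the six points as the coordinate points, $(1:1:1)$, $(1:a:b)$ and $(1:c:d)$. Then $\Ycal\subset\CC^4$ is given by the nonvanishing of $a,b,c,d$ and of $1-\lambda$, where $\lambda$ runs through the cross ratios
\[
a,\ b,\ c,\ d,\ \frac ab,\ \frac cd,\ \frac ac,\ \frac bd,\ \frac{ad}{bc},\ \frac{(1-a)(1-d)}{(1-b)(1-c)},\ \frac{ad(1-b)(1-c)}{bc(1-a)(1-d)}.
\]
In particular the cross ratios and the constants generate the units of $\Ycal$.

Let $\lambda$ be a unit whose pull-back to $\mathfrak h$ is a constant times $\prod_\beta\beta^{n_\beta}$. By Theorem \ref{thm:sixth} there is a function $\psi(\lambda)$ on $\tilde S$ with divisor $\sum_\beta n_\beta\sum_{\alpha\in\beta+N}D_\alpha$. We normalize it by requiring that $\psi(\lambda)/\lambda$ have value $1$ at $p$. Then $\psi$ is multiplicative. If $\lambda$ is a cross ratio, then $\xi=k\psi(\lambda)$ and $1-\xi=k'\psi(1-\lambda)$ with constants $k,k'$. Approaching $p$ along rays gives $k\lambda+k'(1-\lambda)=1$, so that $k=k'=1$. Hence $\psi(1-\lambda)=1-\psi(\lambda)$.

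Going through the list, we find that the map $(\psi(a),\psi(b),\psi(c),\psi(d))$ pulls back every unit $\lambda$ to $\psi(\lambda)$. So it sends $\tilde S^\circ$ into $\Ycal$. Its limits along rays at $p$ are dense in $\Ycal$, and so it is dominant.
\end{proof}

\section{The algebra of invariants}\label{sect:main}

In this section we fix a root $\eta$, with stabilizer $G_\eta$. The algebra of invariants of a cubic form with an even point of order two is
\[
\Ical^+:=\CC[\tilde S]^{\SL(U)\times G_\eta}.
\]
It is the integral closure of $\CC[S]^{\SL(U)}$ in an extension of degree $528$, and its degrees are multiples of $5$. Put $\Mcal:=\proj\Ical^+$, and let $\Mcal^\circ$ be the affine open subset where $\Delta\ne0$. Its complement is the union of three divisors $D$, $D'$, $D''$. They are the images of the $D_\alpha$ with, respectively, $\alpha=\eta$; $\alpha\perp\eta$ and $\alpha\neq\eta$; and $\alpha\sim\eta$. The cover $\tilde S/G_\eta\to S$ is ramified only along the last of these. So along $D,D',D''$ the orders of $\Delta$ are $1,1,2$ and those of $\theta_\eta^8$ are $9,1,0$. Outside a subset of codimension two in $S$, a cubic is stable \cite{allcock} and has no automorphisms. Orders of vanishing may therefore be computed on $\Mcal$ or on $\tilde S/G_\eta$.

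We write $\vartheta$ for the theta constants of $\pi\in\HH_4$. The Schottky form
\[
\Psi:=2^4\sum\vartheta^{16}-\Bigl(\sum\vartheta^8\Bigr)^2
\]
is a cusp form of weight $8$. It vanishes simply along the closure $\Jcal\subset\Acal_4$ of the Jacobian locus and nowhere else \cite{igusa:schottky}. The product $\chi$ of the even theta constants has weight $68$ and defines the irreducible thetanull divisor $\Ncal\subset\Acal_4$. The affine variety $\Acal_4^\circ:=\Acal_4-\Jcal-\Ncal$ parametrizes the abelian fourfolds with smooth theta divisor \cite{beauville:prym}. For a modular form $h$ we denote by $\ord_\infty h$ its order in $e^{2\pi i\pi_{11}}$.

\subsection*{The Schottky-Jung map}
The $136$ pairs $\{\delta,\delta+\eta\}$ with $\delta\sim\eta$ correspond to the even quadratic forms on $\eta^\perp/\eta$. We use them to index the theta constants $\vartheta_\delta$ of degree four.

The second order theta constants $\theta[\sigma;0](2\pi)$ define a finite morphism from the Satake compactification of $\Acal_4$ onto a subvariety $Z$ of a finite quotient of $\PP^{15}$. It is birational (\cite{sm}, see also \cite[\S3]{grushevsky}) and hence is the normalization of $Z$. In a symplectic basis with $a_1\equiv\eta$, the constants $\theta[0\,\sigma;1\,0](2\tau)$ define a morphism $\beta$ from $\Mcal^\circ$ to the same quotient of $\PP^{15}$. Donagi's theorem \cite{donagi:nonjac} says that $\beta$ takes values in $Z$. By the addition formula this implies
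\begin{equation}\label{eq:sj}
\theta_\delta\theta_{\delta+\eta}=c\,\vartheta_\delta(\pi)^2\qquad(\delta\sim\eta),
\end{equation}
with $c$ independent of $\delta$. None of these numbers is zero, so $\pi$ lies in $\HH_4$ and not on the boundary.

\begin{lemma}\label{lemma:residue}
Let $\alpha\neq\eta$ be a root. Restrict to a component of $D_\alpha$ the Laurent monomials in the $w_\delta$ that have order zero along it. These restrictions generate a field of transcendence degree $9$. If $\alpha\sim\eta$, the monomials of total degree zero suffice.
\end{lemma}
\begin{proof}
Call the field $k$. By \eqref{eq:exp0}, the $\theta_\delta$ with $\delta\sim\alpha$ restrict, up to a common factor, to the $136$ even theta constants of $C$, with $\delta$ and $\delta+\alpha$ giving the same one. Their quotients generate a field of transcendence degree $9$. We show that they are algebraic over $k$.

Suppose $\alpha\sim\eta$. Each pair $\{\delta,\delta+\alpha\}$ contains exactly one root $\gamma\perp\eta$. By Corollary \ref{cor:units}, $u_\gamma$ is a monomial in the $w_\delta$ with rational exponents. If $\gamma\ne\eta$, comparing orders along $D_\eta$ shows that this monomial has total degree $-\frac12$. So the quotients of $135$ of the theta constants of $C$ are algebraic over $k$. The remaining one is covered by \eqref{eq:riemann}.

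Suppose $\alpha\perp\eta$, and fix a root $\gamma$ with $\gamma\perp\eta$ and $\gamma\sim\alpha$. By Corollary \ref{cor:units}, the restrictions of $\theta_{\gamma'}/\theta_\gamma$ for $\gamma'\perp\eta$ and of $\theta_\delta\theta_{\delta+\eta}/\theta_\gamma^2$ for $\delta\sim\eta$ are zero or algebraic over $k$. By \eqref{eq:difference} the same then holds for $\theta_\delta/\theta_\gamma$.
\end{proof}

Take $\alpha\sim\eta$. By \eqref{eq:div}, $w_\alpha=w_{\alpha+\eta}$ vanishes along $D_\alpha$ and the other $w_\delta$ have order zero. So the field generated by the quotients of the $w_\delta$ has a nontrivial valuation whose residue field has transcendence degree $9$. The field itself therefore has transcendence degree $10$. In view of \eqref{eq:sj}, $\beta:\Mcal^\circ\to Z$ is dominant. As $\Mcal^\circ$ is normal, $\beta$ lifts to a dominant morphism
\[
f:\Mcal^\circ\to\Acal_4-\Ncal .
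\]

\begin{proposition}\label{prop:klein}
There is a constant $c_0\neq0$ such that, in any symplectic basis with $a_1\equiv\eta$,
\[
c_0\,\Delta(F)=2^4\sum(\theta_\delta\theta_{\delta+\eta})^8-\Bigl(\sum(\theta_\delta\theta_{\delta+\eta})^4\Bigr)^2,
\]
the sums being taken over the $136$ pairs. Hence $f$ takes values in $\Acal_4^\circ$, and
\begin{equation}\label{eq:w}
w_\delta=(c_0\,\vartheta_\delta^{16}/\Psi)^2 .
\end{equation}
\end{proposition}
\begin{proof}
The right hand side of the first formula is
\[
\Phi:=c^8\Psi(\pi)=\frac{\Psi}{\sum\vartheta^{16}}(\pi)\cdot\sum(\theta_\delta\theta_{\delta+\eta})^8 .
\]
So it is independent of the basis and is a regular function of degree $80$ on $\tilde S/G_\eta$. It is nonzero because $f$ is dominant.

Along $D''$ every $(\theta_\delta\theta_{\delta+\eta})^8$ is divisible by $\Delta$, and hence so is $\Phi$. On $D$, formula \eqref{eq:exp0} shows that $\Phi$ is proportional to $\Psi(\tau')$, which is zero since $\tau'$ is the period matrix of a curve. Along $D'$, with vanishing cycle $\alpha$, the product $\theta_\delta\theta_{\delta+\eta}$ has order $\frac14$ if $\delta\perp\alpha$ and order $0$ otherwise. By Lemma \ref{lemma:rankone} below, $\pi$ then tends to the boundary. As $\Psi$ is a cusp form, $\Phi$ vanishes on $D'$. So $\Phi/\Delta$ is regular of degree zero and hence constant.
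\end{proof}

\subsection*{Invariants and modular forms}
Let $M_w^{(k)}$ be the space of modular forms $h$ of weight $w$ for $\Sp(8,\ZZ)$ with $\ord_\infty h\ge k$.

\begin{theorem}\label{thm:main}
The morphism $f:\Mcal^\circ\to\Acal_4^\circ$ is an isomorphism, and it is induced by an isomorphism of graded algebras
\[
\bigoplus_{k\ge0}\Ical^+_{5k}\ \cong\ \bigoplus_{k\ge0}M_{9k}^{(k)} .
\]
The latter sends $\theta_\eta^8$ to $\Psi^9$ and the discriminant $\Delta$ to a nonzero multiple of $\Psi\chi^2$.
\end{theorem}
\begin{proof}
\emph{Claim 1. The morphism $f:\Mcal^\circ\to\Acal_4^\circ$ is finite.}

Both varieties are affine, so it suffices to prove properness. Consider an arc of type $v$ whose image has a limit in $\Acal_4^\circ$. By \eqref{eq:w} we have $v_\delta+v_{\delta+\eta}=0$ for $\delta\sim\eta$, and by Corollary \ref{cor:units} we have $v_\gamma=0$ for $\gamma\perp\eta$. If some $v_\delta$ were negative, then $\theta_\delta^4$ would have strictly smaller order than every other term of \eqref{eq:difference}. So $v=0$, and $F(0)$ is nonsingular by Proposition \ref{prop:arcs}.

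\medskip
\emph{Claim 2. The degree of $f$ is one, and $f$ maps $D$ birationally onto $\Jcal$.}

Over $\Mcal-D'-D''$ the quotients of the $(\theta_\delta\theta_{\delta+\eta})^8$ are units. The coordinate ring of $\Acal_4-\Ncal$ is integral over the ring generated by the corresponding quotients of the $\vartheta_\delta^{16}$. Since $\Mcal$ is normal, $f$ extends to a morphism $\Mcal-D'-D''\to\Acal_4-\Ncal$.

Consider a valuation of the function field of $\Mcal$ that lies over $\Jcal$. Represent it by a prime divisor on some model and take a general arc transversal to that divisor. Along this arc the $\vartheta_\delta$ are units and $\Psi$ has some order $m>0$. By \eqref{eq:w}, the type $v$ satisfies $v_\delta+v_{\delta+\eta}=-2m$ for $\delta\sim\eta$. Lemma \ref{lemma:P} gives $v+s_\eta v=2mP_\eta$, so that $v_\gamma\ge m$ for $\gamma\perp\eta$. Now \eqref{eq:difference} forces $v_\delta=v_{\delta+\eta}$. Hence $v=mP_\eta$. By Proposition \ref{prop:arcs}, no $\theta_\delta$ with $\delta\sim\eta$ vanishes at $F(0)$. The center of the valuation in $\Mcal$ is therefore not contained in $D'\cup D''$. So $f$ is defined at its generic point and maps it onto $\Jcal$. The center is then a divisor disjoint from $\Mcal^\circ$. It must be $D$, which is irreducible because it maps birationally onto the moduli space of nodal cubics.

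Thus there is only one valuation over $\Jcal$. It is unramified, since $\Psi$ has order one along $D$ by Proposition \ref{prop:klein}. Let $j:D\dashrightarrow\Jcal$ assign to a nodal cubic the Jacobian of $C$. This map is birational by Torelli's theorem. By \eqref{eq:exp0}, applied to $2\tau$, the maps $j$ and $f|D$ have the same composite $\beta|D$ with the finite map $\Jcal\to Z$. So $f|D$ has degree one as well, and the claim follows.

A finite birational morphism onto a normal variety is an isomorphism. So the first assertion of the theorem is proved.

\medskip
\emph{Claim 3. The map $f$ takes $D''$ birationally onto $\Ncal$, and the order along $D'$ corresponds to $\ord_\infty$.}

Along a component of $D''$, one of the $136$ functions $w_\delta$ vanishes and the others are units. By \eqref{eq:w} the center of this valuation lies in $\Ncal-\Jcal$. A monomial of order zero involves only the nonvanishing $w_\delta$, and these are units at the center (on a level cover). So the center has dimension $9$ by Lemma \ref{lemma:residue}, and it equals $\Ncal$.

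Now take a general arc transversal to a component of $D'$. The $\vartheta_\delta$ have relative orders $\frac18$ and $0$, according as $\delta\perp\alpha$ or $\delta\sim\alpha$. By Lemma \ref{lemma:rankone}, $\pi$ tends to a point $p$ of the boundary divisor of rank one degenerations, and $s:=e^{2\pi i\pi_{11}}$ has order one. By Proposition \ref{prop:klein}, $\Psi$ has order one too. The functions $\Psi/s$, and $s^{-1/8}\vartheta_\delta$ or $\vartheta_\delta$ as the case may be, are holomorphic at $p$, and we have just seen that they are nonzero there. Hence every $w_\delta$ is $s^{\pm2}$ times a unit at $p$, and the monomials of order zero are units at $p$. By Lemma \ref{lemma:residue} the center is again of dimension $9$. So it is the whole boundary divisor. This proves the claim.

\medskip
We can now compare the algebras. Let $I\ne0$ be a homogeneous element of degree $5k$ of the fraction field of $\Ical^+$. Then $I^8/\theta_\eta^{8k}$ is a rational function on $\Acal_4$, and so $\Psi^{9k}I^8/\theta_\eta^{8k}$ is a meromorphic modular form of weight $72k$. Recall that $\theta_\eta^8$ has orders $9,1,0$ along $D,D',D''$, whereas $\Psi^9$ has orders $9,9,0$ along the corresponding divisors. So this form has order $8\ord I$ along every prime divisor of $\Acal_4$, and order $8(\ord_{D'}I+k)$ at infinity. As $\HH_4$ is simply connected, the form is the eighth power of a meromorphic function $h$. This $h$ is modular of weight $9k$ with a character, and the character is trivial because $\Sp(8,\ZZ)$ is perfect.

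A general cubic has no automorphisms, so there is a rational invariant $I_0$ of degree $5$. Choose a corresponding $h_0$, and send $I$ to $h:=(I/I_0^k)h_0^k$. This is a multiplicative bijection, linear in each degree, from the homogeneous fractions of degree $5k$ to the meromorphic modular forms of weight $9k$. It preserves the order along every prime divisor other than $D'$, and
\[
\ord_\infty h=\ord_{D'}I+k .
\]
By normality, $I$ lies in $\Ical^+$ if and only if $h\in M_{9k}^{(k)}$. The image of $\theta_\eta^8$ is $\Psi^9$ by the definition of $h_0$. The image of $\Delta$ has weight $144$ and divisor $\Jcal+2\Ncal$, and so it is a multiple of $\Psi\chi^2$.
\end{proof}

Theorem 3.1 of \cite{ls} identifies the invariants of degree $5k$ in $\CC[S]$ with the automorphic forms of weight $3k$ on the $10$-ball that have poles only along the chordal arrangement. Combining this with Theorem \ref{thm:main} gives the following.

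\begin{corollary}
The algebra of meromorphic automorphic forms of Looijenga and Swierstra embeds in the algebra of Siegel modular forms of degree four, with weights multiplied by $3$. Over its image, $\bigoplus_kM_{9k}^{(k)}$ is a finite module of rank $528$. So the slope $9$ model $\proj\bigoplus_kM_{9k}^{(k)}$ of $\Acal_4$ is a finite cover of degree $528$ of the GIT moduli space of cubic threefolds. \qed
\end{corollary}

\begin{remark}
Inverting $\theta_\eta^8$ in Theorem \ref{thm:main} identifies $\Acal_4-\Jcal$ with $\Mcal-D-D'$. A cubic with a singular point that is not a node is a limit of cubics with an $A_2$-singularity, and one of the three roots of an $A_2$ is orthogonal to $\eta$. So a principally polarized abelian fourfold outside $\Jcal$ always corresponds to a cubic threefold with at worst nodes. Compare \cite{izadi}, and the example of the Segre cubic in \cite[(5.17)]{donagi:fibers}.
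\end{remark}

\section{Degenerations}\label{sect:degen}

\subsection*{Recognizing torus rank one}
Consider an algebraic family of principally polarized abelian varieties of dimension $g\ge2$ over a punctured disk. After a base change there is a symplectic basis, which we call \emph{adapted}, such that
\[
\tau(t)=\frac{\log t}{2\pi i}\begin{pmatrix}B&0\\0&0\end{pmatrix}+(\text{holomorphic}),
\]
where $B$ is positive definite of some size $r$ and the lower right block converges in $\HH_{g-r}$. The theta functions $\theta[\eps;\eps'](\tau(t),z)$ then converge locally uniformly in $z$. The limit is zero unless $\eps_1=\dots=\eps_r=0$, and in that case it is a theta function of genus $g-r$. In particular some theta constant has a nonzero limit.

\begin{lemma}\label{lemma:rankone}
Let $\nu$ be a nonzero homology class modulo $2$. Suppose that an even theta constant tends to zero if and only if its characteristic has value $1$ on $\nu$. Then $r=1$ and $a_1\equiv\nu$, and the least order of these theta constants is $\frac18\ord_ts$, where $s=e^{2\pi i\tau_{11}}$.
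\end{lemma}
\begin{proof}
At most $2^{g-1}(2^{g-r}+1)$ theta constants have a nonzero limit, and by assumption exactly $2^{g-1}(2^{g-1}+1)$ do. So $r\le1$.

Suppose $r=0$, and choose the basis with $a_1\equiv\nu$. At the limit point, the second order theta constants $\Theta[\sigma]$ satisfy
\[
\sum_\sigma(-1)^{\sigma\cdot\eps'}\Theta[\sigma]\Theta[\sigma+\eps]=\theta[\eps;\eps']^2=0\qquad\text{whenever }\eps_1=1 .
\]
So $\Theta[\sigma]\Theta[\sigma']=0$ if $\sigma_1\ne\sigma_1'$. This means that $0$ and the point of order two defined by $\nu$ have the same image under $|2\Theta|$. That is impossible, since the fibers of this map are the orbits of the sign changes on the indecomposable factors \cite[\S4.8]{bl}.

Hence $r=1$. By counting, every even characteristic takes the same value on $a_1$ and on $\nu$. It then takes the value $a_1\cdot\nu$ on $a_1+\nu$. As even characteristics take both values on any nonzero vector, we get $a_1\equiv\nu$. The last assertion follows from \eqref{eq:exp1}, because the theta functions with characteristics of genus $g-1$ have no common zero.
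\end{proof}

\subsection*{The tangent cone}
Let $T(z)$ be the cubic term of the Taylor series of $\theta_0(\tau,z)$. The coordinates $x$ on $U$ are related to $z$ by $x=Az$. Since the tangent cone of the theta divisor is $X$, we have
\[
\det(A)^{-1/2}\,T(A^{-1}x)=\rho\,F(x)
\]
for a nonzero scalar $\rho$. Its eighth power does not depend on the symplectic basis. It is a nowhere zero holomorphic function on $S^\circ$, homogeneous of degree $8(5+6-1)=80$, and it is bounded near a general nodal cubic. So $\rho^8$ is a constant multiple of $\Delta$. If $I\in\CC[S]^{\SL(U)}$ has degree $k$, it follows that, up to a nonzero constant,
\begin{equation}\label{eq:cone}
\Delta(F)^{k/8}\,I(F)=\det(A)^{-11k/10}\,I(T).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:arcs}]
Choose an adapted basis along the arc and put
\[
d:=\ord_t\Delta,\qquad\kappa:=\ord_t\det(A)^{-1/2},\qquad\mu:=\ord_tT .
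\]
Then $\mu\ge0$. Moreover $\kappa=\min_\delta\ord_t\theta_\delta$, so that $\kappa\ge0$ by Proposition \ref{prop:divisor}. Since $F(0)$ is semistable, we can take in \eqref{eq:cone} an invariant of positive degree with $I(F(0))\ne0$. This gives
\begin{equation}\label{eq:key}
\tfrac18d\ \ge\ \tfrac{11}5\kappa+\mu .
\end{equation}

If the type is $0$, then $d=16\kappa$. So \eqref{eq:key} gives $2\kappa\ge\frac{11}5\kappa$. Hence $\kappa=d=0$, and $F(0)$ is nonsingular.

Suppose that the type is $mP_\eta$. Then the $\theta_\delta$ with $\delta\sim\eta$ all have order $\kappa=(d-m)/16$, and the least order of the others is $\kappa+m/8$. By Lemma \ref{lemma:rankone} the degeneration has torus rank one, with vanishing cycle $\eta$ and $\ord_ts=m$. Since $q(\eta)=1$, the expansion \eqref{eq:exp1} applies to $\theta_0$ and shows that $\mu\ge m/8$. So \eqref{eq:key} gives
\[
2\kappa+\tfrac18m\ \ge\ \tfrac{11}5\kappa+\tfrac18m .
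\]
Hence $\kappa=0$, which is what we had to prove.
\end{proof}

\end{document}
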